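# Which Hodge types have smooth $G$-valued crystalline deformation rings?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be odd, $K/\mathbf Q_p$ any finite extension and $G$ any split reductive group. In a range of Hodge types that contains the Fontaine–Laffaille range and allows gaps up to the size of the residue field, we give a necessary and sufficient root-theoretic condition for all crystalline deformation rings of that type to be formally smooth. We also show that smoothness fails outside this range when $K=\mathbf Q_p$, and when the type is regular and $G$ has no factor of type $A_1$. In these two cases the smooth Hodge types are completely classified.

## 1. Introduction

Let $p$ be odd. Let $K/\mathbf Q_p$ be finite, with residue field $k$, residue degree $f$, ramification index $e$ and absolute Galois group $\Gamma$. The coefficient field $L$ contains all conjugates of $K$, and has integers $\mathcal O$, uniformizer $\varpi$ and residue field $\mathbf F$. We enlarge $L$ freely, and write $L',\mathcal O',\mathbf F'$ for finite extensions.

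Let $G$ be a split connected reductive group over $\mathcal O$, with split maximal torus $T$ and Weyl group $W$. For $\lambda\in X_*(T)$ put $h(\lambda)=\max_\alpha\langle\lambda,\alpha\rangle$, where $\alpha$ runs over the roots. For a simple factor $H$ of $G^{\rm ad}$, define $h^H(\lambda)$ using only the roots of $H$.

A Hodge type is a tuple $\mu=(\mu_\kappa)_{\kappa:K\to L}$ of dominant cocharacters. The cyclotomic character has weight $-1$. For $\bar\rho:\Gamma\to G(\mathbf F)$, let $R^\mu_{\bar\rho}$ be the reduced, $\mathcal O$-flat, framed crystalline deformation ring of type $\mu$. Call $\mu$ **smooth** if $R^\mu_{\bar\rho}$ is zero or formally smooth for every $\bar\rho$ and every $L$.

### Previous results

For $\mathrm{GL}_n$ and $K$ unramified, Fontaine–Laffaille theory gives smoothness when all $h(\mu_\kappa)\le p-2$ [FL, CHT]. The paper [FL] also has a version relative to a subfield over which $K$ is unramified, with $p$ replaced by the size of the residue field of that subfield.

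For general $G$, Booher and Levin [BL] prove that a nonzero $R^\mu_{\bar\rho}$ is formally smooth under the following hypotheses:

- $K$ is unramified and $p\nmid\#\pi_1(G^{\rm ad})$;
- $\bar\rho$ has a Kisin module of shape $\mu$;
- either all $h(\mu_\kappa)<(p-1)/2$, or $G^{\rm der}$ is simply connected and all $h(\mu_\kappa)<p-1$.

Later work describes Kisin's *resolution* of $R^\mu_{\bar\rho}$ in larger ranges. Bartlett treats $\mathrm{GL}_n$ with weights in $[0,p]$ over unramified $K$ [B1]. For general $G$ he bounds the special fibre when $\sum_{\kappa|\tau}h(\mu_\kappa)\le p$ for each $\tau:k\to\mathbf F$ [B2]. Pham and Yin [PY] obtain a local model for regular $\mu$ with $\sum_{\kappa|\tau}h(\mu_\kappa)\le p+e-1$, strictly for some $\tau$, under mild hypotheses on $G$. For unramified $K$, Bhatt, Gee and Kisin [BGK] constrain the shape in all weights.

A smooth resolution does not make the ring smooth. The one classification of singular cases that I know is for $\mathrm{GL}_2$ over unramified $K$. There Kansal and Savoie [KS], following [GKKSW], determine the smooth components of the reduced Emerton–Gee stack. These correspond to gaps in $[1,p]$.

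### New results

Let $\Sigma$ be the set of $\kappa$ for which $\mu_\kappa$ is not central. We assume $\Sigma\neq\emptyset$, since otherwise the rings are twists of unramified lifting rings. Suppose that the residual embeddings $\bar\kappa:k\to\mathbf F$, for $\kappa\in\Sigma$, are distinct. This is automatic if $e=1$. Write $\Sigma=\{\kappa_i\}_{i\in\mathbf Z/d}$ so that
$$\bar\kappa_{i-1}=\bar\kappa_i^{\,q_i},\qquad q_i=p^{f_i},\qquad f_i\ge1,\qquad \textstyle\sum_i f_i=f,$$
and put $\mu_i=\mu_{\kappa_i}$.

**Definition.** Such a type $\mu$ is **bounded** if:

- (B1) $h(\mu_i)\le q_i$ for all $i$;
- (B2) if $e=1$ and $d=f$, no simple factor $H$ has $h^H(\mu_i)=p$ for all $i$.

It is **resonant** if there are $\lambda_i\in X_*(T)$, not all zero, such that
$$(q_iW\lambda_{i-1}-W\lambda_i)\cap(W\mu_i-W\mu_i)\neq\emptyset\quad\text{for all } i.\tag{1}$$

The $\mu$-lattices below are explicit mod $p$ objects, defined in §2.

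**Theorem A.** Let $K$ and $G$ be arbitrary and let $\mu$ be bounded.

1. $R^\mu_{\bar\rho}\ne0$ if and only if $\bar\rho$ has a $\mu$-lattice over some $\mathbf F'$.
2. $R^\mu_{\bar\rho}$ is nonzero and formally smooth if and only if $\bar\rho\otimes\mathbf F'[\epsilon]$ has exactly one $\mu$-lattice for every $\mathbf F'$. Here $\epsilon^2=0$.
3. The type $\mu$ is smooth if and only if it is not resonant.

For a $W$-orbit $\Psi$ of roots, put $N_i=\{\langle\mu_i,\alpha\rangle:\alpha\in\Psi\}$. Consider two patterns:

- (I) $q_i-1\in N_i$ for all $i$.
- (II) There are integers $a<b\le a+d$ with $1\in N_a$, $q_b\in N_b$, and $q_j-1\in N_j$ for $a<j<b$.

**Corollary B.** Let $\mu$ be bounded.

1. Suppose $h(\mu_i)\le q_i-1$ for all $i$, strictly for some $i$. Then, for $L$ large, every irreducible component of $\operatorname{Spec}R^\mu_{\bar\rho}$ is formally smooth. If also $\#\pi_1(G^{\rm der})$ is prime to $p^f-1$, then $\mu$ is smooth.
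2. If $2h(\mu_i)\le q_i-1$ for all $i$, strictly for some $i$, then $\mu$ is smooth.
3. For $\mathrm{GL}_n$, the type $\mu$ is smooth if and only if neither (I) nor (II) holds. Here $N_i$ is the set of differences of the weights at $\kappa_i$.

Parts 1 and 2 contain the theorem of [BL], without its hypotheses on $\pi_1(G^{\rm ad})$ and on the shape. They also go well beyond it. For example, take $f=3$, $d=2$, any $e$, and $G^{\rm der}$ simply connected. Then gaps up to $p-1$ at one embedding and $p^2-2$ at the other are allowed.

The next theorem assumes no upper bound on $\mu$.

**Theorem C.** Let $\mu$ be a smooth type, and let $H$ be a simple factor with $h^H(\mu_\kappa)\ge2$ for all $\kappa$. Then $K$ is unramified and $h^H(\mu_\kappa)\le p$ for all $\kappa$, strictly for some $\kappa$.

**Corollary D.** Suppose that $K=\mathbf Q_p$, or that $\mu$ is regular and $G$ has no factor of type $A_1$. Then a noncentral type $\mu$ is smooth if and only if it is bounded and not resonant.

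This is immediate from Theorems A(3) and C. For example, for $\mathrm{PGL}_2$ over $\mathbf Q_p$, the gap $h\geq1$ is smooth exactly when $h\le p-2$ and $h\ne(p\pm1)/2$. Booher and Levin expected the failure at $(p-1)/2$.

For unramified $K$ and regular $\mu$, Theorem A(1) and the smoothness of the resolution overlap with [B1, B2, PY]. The new contributions are the range $h(\mu_i)\le q_i$ for arbitrary $e$ and $G$, the exact criterion A(3), and the converse C. Outside the cases of Corollary D, I do not classify the unbounded types.

As in [BL], we use Kisin's resolution and approximate the monodromy condition. The main new step is the estimate of §3, a maximum principle argument in the spirit of Dwork's transfer principle.

## 2. Breuil–Kisin modules

In §§2–6 the type $\mu$ is bounded. After twisting by a central crystalline character, we assume $\mu_\kappa=0$ for $\kappa\notin\Sigma$. We often use that conjugation by $t^\lambda$ multiplies the $\alpha$-coordinate on the big cell by $t^{\langle\lambda,\alpha\rangle}$ and fixes the torus coordinate.

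Fix a uniformizer $\pi$ of $K$, its Eisenstein polynomial $E(u)$, and compatible $p$-power roots of $\pi$. Let $\Gamma_\infty\subset\Gamma$ be the subgroup fixing these roots. Put $v_\kappa=u-\kappa(\pi)$ and $v_i=v_{\kappa_i}$.

For a $\varpi$-adically complete $\mathcal O$-algebra $A$, put $\mathfrak S_A=\prod_{\tau:k\to\mathbf F}A[[u]]$, with $\varphi(a)_\tau=a_{\tau^p}(u^p)$. A *Breuil–Kisin module* is an element $C\in G(\mathfrak S_A[1/E])$. A change of basis $D\in G(\mathfrak S_A)$ replaces it by $D^{-1}C\varphi(D)$.

Call $C$ *normalized* if $C_\tau=1$ for $\tau\notin\{\bar\kappa_i\}$ and $C_i:=C_{\bar\kappa_i}\in G(A[[u]][1/v_i])$. A module with poles only at the $v_i$ can be normalized, by solving $D_\tau=C_\tau\varphi(D)_\tau$ successively at the other $\tau$. Write $\varphi_i$ for $\varphi^{f_i}$, viewed as a map from component $\bar\kappa_{i-1}$ to component $\bar\kappa_i$. It sends $u$ to $u^{q_i}$. Changes of basis between normalized modules are tuples $(D_i)$, acting by
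$$C_i\mapsto D_i^{-1}C_i\,\varphi_i(D_{i-1}).$$

Suppose $A$ is flat, and norm $A[1/p]$ with unit ball $A$. Put $\Pi_n=C\varphi(C)\cdots\varphi^n(C)$ and
$$\xi=\lim_n\Pi_n\Pi_n(0)^{-1},\qquad \eta=\varphi(\xi).$$
The limit converges on $|u|<|\pi|$: in a faithful representation, consecutive terms differ by $O(M^{n}r^{p^n})$ on $|u|\le r<|\pi|$, for a constant $M$. So $\eta$ can be expanded in powers of each $v_\kappa$. For normalized $C$ we have
$$\xi_i(0)=1,\qquad \eta_i=\xi_{i-1}(u^{q_i}),\qquad \xi_i=C_i\,\eta_i\,C_i(0)^{-1}.\tag{2}$$

### Lattices modulo $p$

Embed $k((u))$ in $\mathbf C_p^\flat$ by $u\mapsto\pi^\flat$, and normalize $\operatorname{val}(u)=1$. Let $A$ be a finite local $\mathbf F$-algebra and let $\rho:\Gamma\to G(A)$.

A *frame* of $\rho$ is an $\Omega\in G(A\otimes_{\mathbf F_p}k((u))^{\rm sep})$ with $\rho(\gamma)\gamma(\Omega)=\Omega$ for all $\gamma\in\Gamma_\infty$. Its Frobenius is $C=\Omega^{-1}\varphi(\Omega)\in G(\mathfrak S_A[1/u])$. A *lattice* is a coset $\Omega\,G(\mathfrak S_A)$ of frames. By Fontaine's equivalence and Lang's theorem, every $C\in G(\mathfrak S_A[1/u])$ has the form $\Omega^{-1}\varphi(\Omega)$, with $\Omega$ unique up to left multiplication by $G(A)$; see [L, §2.2].

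For $\gamma\in\Gamma$ put $B_\gamma=\Omega^{-1}\rho(\gamma)\gamma(\Omega)$. Then
$$B_\gamma=C\varphi(B_\gamma)\gamma(C)^{-1}.\tag{3}$$
An element has *level at least $b$* if it lies in $G(A\otimes\mathcal O_{\mathbf C_p^\flat})$ and is trivial modulo the elements of valuation at least $b$. Put $c=1+e/(p-1)$. Note that $\operatorname{val}(\gamma(u)/u-1)\ge ep/(p-1)\ge c$.

**Definition.** A **$\mu$-lattice** is a lattice having a frame for which $C$ is normalized, every $B_\gamma$ has level at least $c$, and
$$C_i\in G(A[[u]])\,u^{\mu_i}\,G(A)\quad\text{for all } i.\tag{4}$$

By (B1), these conditions then hold for every normalized frame of the lattice.

### Results we quote

**(F1)** [K2, BG] The ring $R^\mu_{\bar\rho}[1/p]$ is regular of pure dimension $\delta=\dim G+\sum_\kappa\dim G/P_{\mu_\kappa}$. Its tangent space at $\rho$ is the space $Z^1_f(\operatorname{ad}\rho)$ of crystalline cocycles. This holds for every Hodge type.

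**(F2)** [K1, §§1.2–1.3 and 2.1.14] Let $C$ be a Breuil–Kisin module over $\mathcal O$. Its representation $\Gamma_\infty\to G(\mathcal O)$ extends to a crystalline representation $\Gamma\to G(L)$ of type $\mu$ if and only if
$$(C\eta)_{\bar\kappa}\in G(L[[v_\kappa]])\,v_\kappa^{\mu_\kappa}\,G(L)\quad\text{for all }\kappa.\tag{5}$$
This is Kisin's monodromy condition: the lattice at $v_\kappa=0$ comes from a filtration on the horizontal sections. The version for $G$ follows by applying Kisin's result to all representations of $G$, as in [BL, §4].

**(F3)** [L, §2.3] There is a projective morphism $Y\to\operatorname{Spec}R^\mu_{\bar\rho}$, with $Y$ flat over $\mathcal O$, which is an isomorphism after inverting $p$. Here $Y$ is the flat part of the scheme of Breuil–Kisin lattices, of suitably bounded height, in the universal representation. Thus:

- for $A$ as above, points of $Y(A)$ are certain pairs consisting of a lift of $\bar\rho$ and a lattice;
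- each crystalline lift of type $\mu$, with its Breuil–Kisin module, is a point of $Y$;
- the completed local rings of $Y$ at closed points carry Breuil–Kisin modules.

**(F4)** [GLS1, Cor. 5.10] Let $\mathfrak M$ be the Breuil–Kisin module of a stable lattice in a crystalline representation. Let $\zeta^\flat$ be a compatible system of primitive $p$-power roots of unity. Then $(\gamma-1)\mathfrak M\subset u\,\varphi^{-1}([\zeta^\flat]-1)\,\mathfrak M\otimes A_{\rm inf}$ for all $\gamma\in\Gamma$.

A completed local ring of $Y$ is reduced and flat, so its maps to the rings $\mathcal O'$ are jointly injective. By Chevalley's lemma, each Artinian quotient of it factors through a finite flat quotient. Hence (F4) shows that $B_\gamma$ has level at least $c$ at every point of $Y(A)$.

## 3. The main estimate

**Proposition 3.1.** Let $A$ be a $\varpi$-adically complete $\mathcal O$-algebra whose maps to the rings $\mathcal O'$ are jointly injective. Let $C$ be a normalized module over $A$, all of whose specializations satisfy (5). Then the image of $\eta_i$ in $G^{\rm ad}(A[1/p][v_i]/v_i^{q_i})$ lies in $G^{\rm ad}(A[v_i]/v_i^{q_i})$ and is trivial modulo $\varpi$.

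*Proof.* Fix a simple factor $H$, replace all group elements by their images in $H$, and put $h_i=h^H(\mu_i)$.

For $0<r<1$, let $\mathcal A_r$ be the ring of series $\sum a_nu^n$ over $A[1/p]$ with $|a_n|r^n\to0$. Its Gauss norm $|\cdot|_r$ is nondecreasing in $r$. It satisfies $|v_ia|_r=\max(r,|\pi|)\,|a|_r$, so it extends to $\mathcal A_r[1/v_i]$.

Choose formal coordinates over $\mathcal O$ at the identity of $H$. Suppose $X\in H(\mathcal A_r[1/v_i][[z]])$ equals $1$ at $z=0$. Let $X^{(m)}$ be the vector of coefficients of $z^m$ in its coordinates. Fix $N\ge1$ and put
$$\|X\|_r=\max_{1\le m\le N}|X^{(m)}|_r^{1/m}.$$
The group law has integral coefficients, so $\|XX'\|_r\le\max(\|X\|_r,\|X'\|_r)$. Expanding a substitution $w=\sum_{j\ge1}b_jz^j$ gives
$$\|X(w)\|_r\le\max_j\big(\|X\|_r\,|b_j|_r\big)^{1/j}.\tag{6}$$

Fix $i$ and abbreviate $q=q_i$, $v=v_i$. Take $|\pi|\le r<|\pi|^{1/q}$. By (2), $\xi_i\in H(\mathcal A_r[1/v])$. Using Taylor expansion, define
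$$\Theta_i(u,z)=\xi_i(u+z)\xi_i(u)^{-1},\qquad \Delta_i=C_i(u+z)C_i(u)^{-1}.$$
Then (2) gives
$$\Theta_i=\Delta_i\cdot C_i(u)\,\Theta_{i-1}(u^q,w)\,C_i(u)^{-1},\qquad w=(u+z)^q-u^q.\tag{7}$$

*Step 1: orders of poles.* We claim:

- (a) $v^m\Theta_i^{(m)}$ has entries in $\mathcal A_r$;
- (b) $v^{qm}\Delta_i^{(m)}$ has entries in $A[[u]]$;
- (c) conjugation by $C_i$ is given in coordinates by a series $\sum_{|\nu|\ge1}F_\nu x^\nu$ in which $v^{h_i|\nu|}F_\nu$ has entries in $A[[u]]$.

Each claim says that certain Laurent expansions in $v$ have no polar part. So we may check them after specializing to $L'$.

There (5) gives $\xi_i=b(v)v^{\mu_i}g$, with $b\in H(L'[[v]])$ and $g$ constant. Hence $\Theta_i=b(v+z)(1+z/v)^{\mu_i}b(v)^{-1}$ lies in $H(L'[[v,z/v]])$, which proves (a). Also $C_i=bv^{\mu_i}b'$ with $b'\in H(L'[[v]])$. Conjugation by $v^{\mu_i}$ divides big cell coordinates by at most $v^{h_i}$. This proves (c). It also shows that $\Delta_i\in H(L'[[v,z/v^q]])$, which proves (b).

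*Step 2: a recursion.* Put $\theta_i=\|\Theta_i\|_{|\pi|}<\infty$. By (a) and monotonicity of the Gauss norm,
$$|\pi|\,\theta_i\le r\|\Theta_i\|_r,\qquad\text{and}\qquad \|\Theta_i\|_{r'}\le\theta_i\ \text{ for } r'<|\pi|.\tag{8}$$
By (b), $\|\Delta_i\|_r\le r^{-q}$. By (c), conjugation by $C_i$ multiplies $\|\cdot\|_r$ by at most $r^{-h_i}$. Since $r^q<|\pi|$, the second factor in (7), as a series in the variable $w$, has norm at most $r^{-h_i}\theta_{i-1}$. Now (6), (7) and (8) give
$$|\pi|\,\theta_i\le\max\Big(r^{1-q},\ \max_{1\le j\le q}\big(|\tbinom qj|\,r^{q-h_i}\theta_{i-1}\big)^{1/j}\Big).$$
Write $\theta_i=|\pi|^{-1-s_i}$ and let $r\to|\pi|^{1/q}$. We obtain
$$s_i\le\max\Big(1-\frac1{q_i},\ \max_{1\le j\le q_i}\frac{s_{i-1}+h_i/q_i-e\operatorname{ord}_p\binom{q_i}j}{j}\Big).\tag{9}$$

*Step 3: all $s_i\le 1-p^{-f}$.* Suppose instead that $s=\max_i s_i>1-p^{-f}$, so that $s>1/2$. Take $i$ with $s_i=s$. In (9):

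- the first term is less than $s$;
- the terms with $1<j<q_i$ are at most $s/2$, because $p\mid\binom{q_i}j$ and $h_i\le q_i$;
- the term with $j=q_i$ is at most $(s+1)/3<s$.

So the term with $j=1$ gives $s\le s_{i-1}+h_i/q_i-ef_i$. This forces $s_{i-1}=s$, $h_i=q_i$ and $e=f_i=1$. Repeating the argument around $\mathbf Z/d$ contradicts (B2).

*Step 4: conclusion.* The bound of Step 3 is independent of $N$. Since $\xi_{i-1}(z)=\Theta_{i-1}(0,z)$, (8) shows that the coordinates of $\xi_{i-1}$ have the form $\sum_{m\ge1}a_mu^m$ with
$$|a_m|\le|\pi|^{-(2-p^{-f})m}.$$
The same then holds for the value at $\xi_{i-1}$ of any function in $\mathcal O[H]$ that vanishes at $1$. In $\mathcal O[v]/v^q$, the element $u^q=(\kappa_i(\pi)+v)^q$ is divisible by $\kappa_i(\pi)^2$. Hence $\sum a_mu^{qm}$ lies in $\varpi A[v]/v^q$, as required. ∎

**Corollary 3.2.** For a finite local $\mathbf F$-algebra $A$, the lattice attached to any point of $Y(A)$ is a $\mu$-lattice.

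*Proof.* Let $S$ be a completed local ring of $Y$, with module $C$. Its specializations satisfy (5), so they have no pole at $v_\kappa$ for $\kappa\notin\Sigma$. The same is then true of $C$, and we may normalize $C$.

By Proposition 3.1 there is $Z\in G^{\rm ad}(S[[v_i]])$ with $Z\equiv1\bmod\varpi$ and $Z\equiv\eta_i\bmod v_i^{q_i}$. Consider the affine Grassmannian $L^+G\backslash LG$ over $\mathcal O$ in the variable $v_i$. The orbit $\mathrm{Fl}=[v_i^{\mu_i}]G$ is a closed subscheme, isomorphic to a flag variety.

At an $\bar L$-point of $S$, lift $Z$ to $\eta_in\in G(\bar L[[v_i]])$ with $n\equiv1\bmod v_i^{q_i}$. By (5) and (B1), the point $[Z^{-1}C_iZ]=[C_i\eta_in]$ lies in $\mathrm{Fl}$. As these points are jointly injective, $[Z^{-1}C_iZ]\in\mathrm{Fl}(S)$. Reducing modulo $\varpi$ gives (4), because $G\to\mathrm{Fl}$ has sections Zariski locally. The condition on $B_\gamma$ was noted after (F4). ∎

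## 4. The Galois action

For normalized $C$ in characteristic $p$, define maps on tuples by
$$F(D)_i=C_i\varphi_i(D_{i-1})C_i^{-1},\qquad F_\gamma(D)_i=C_i\varphi_i(D_{i-1})\gamma(C_i)^{-1}.$$
The following contraction argument is of the kind used in [L, BL].

**Lemma 4.1.** Let $\Omega$ be a normalized frame of a $\mu$-lattice of $\rho:\Gamma\to G(A)$. Then $B_\gamma=\lim_nF_\gamma^n(1)$. Consequently:

1. $\Omega$ determines $\rho$.
2. If $A$ is a field, $P$ is a parabolic subgroup and $\rho(\Gamma_\infty)\subset P(A)$, then $\rho(\Gamma)\subset P(A)$.

*Proof.* By (3), $B_\gamma$ is determined by its components at the $\bar\kappa_i$, and $B_\gamma=F^n(B_\gamma)F_\gamma^n(1)$. We show that $F^n(B_\gamma)\to1$.

Suppose the image of $D_{i-1}$ in a simple factor $H$ has level at least $c+t$, with $t\ge0$. Then the image of $F(D)_i$ has level at least $c+q_it+t_i$, where
$$t_i=q_i-1+e\,\frac{q_i-1}{p-1}-h^H(\mu_i).$$
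By (B1) all $t_i\ge0$, and by (B2) some $t_i>0$. So $F^n(B_\gamma)\to1$ in $G^{\rm ad}$. Root coordinates are detected in $G^{\rm ad}$. The torus coordinate is unaffected by conjugation by $u^{\mu_i}$, while $\varphi_i$ multiplies levels by $q_i$. Hence $F^n(B_\gamma)\to1$ in $G$.

Part 1 follows, since $\rho(\gamma)=\Omega B_\gamma\gamma(\Omega)^{-1}$.

For part 2, the coset $\Omega_i^{-1}P$ is $\Gamma_\infty$-invariant. It therefore lies in $(G/P)(A((u)))=G(A[[u]])/P(A[[u]])$. So the lattice has a normalized frame in $P$. For this frame $C$ lies in $P$. Hence so do $B_\gamma$ and $\rho(\gamma)$. ∎

For regular types, compare the next lemma with [PY, Prop. 1.6].

**Lemma 4.2.** If $\rho:\Gamma\to G(L)$ is crystalline of type $\mu$ and $\rho(\Gamma_\infty)\subset G(\mathcal O)$, then $\rho(\Gamma)\subset G(\mathcal O)$.

*Proof.* After enlarging $L$, a conjugate of the compact group $\rho(\Gamma)$ lies in $G(\mathcal O)$ [BHKT, Thm. 4.8]. By the Cartan decomposition, after conjugating $\rho$ by $G(\mathcal O)$, there is a cocharacter $\lambda$ such that $\rho_t=\lambda(t)\rho\lambda(t)^{-1}$ is integral for $t=\varpi$.

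Embed $G$ in $\mathrm{GL}_n$ with $\lambda$ diagonal. Passing from $\rho$ to $\rho_t$ multiplies a matrix entry of weight $m$ by $t^m$. So the entries of weight $m\le0$ are integral for $|\varpi|\le|t|\le1$. Enlarging $L$, choose $t$ with $|t|\le1$ maximal such that $\rho_t$ is integral.

Suppose $|t|<1$. Then some entry of positive weight takes a unit value on $\Gamma$, while all such entries vanish modulo $\varpi$ on $\Gamma_\infty$. The vanishing of the entries of positive weight defines a parabolic subgroup of $G$. The reduction of $\rho_t$ has a $\mu$-lattice by Corollary 3.2, so this contradicts Lemma 4.1(2). ∎

## 5. The resolution

**Proposition 5.1.** Let $\bar C=\bar\Omega^{-1}\varphi(\bar\Omega)$ be a normalized module over $\mathbf F$ satisfying (4). After enlarging $L$, there is a crystalline $\rho:\Gamma\to G(\mathcal O)$ of type $\mu$ whose Breuil–Kisin module reduces to the lattice of $\bar\Omega$.

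*Proof.* Let $I_i$ and $J_i$ be the Weil restrictions of $G$ and $G^{\rm ad}$ from $\mathcal O[v_i]/v_i^{q_i}$ to $\mathcal O$. Let $J_i'\subset J_i$ be the closed subscheme of those $g$ with $g\cdot(g|_{v_i=0})^{-1}\in T^{\rm ad}$. All three schemes are smooth and affine, with geometrically irreducible fibres.

Let $A_0$ be the $\varpi$-adic completion of the coordinate ring of $\prod_i(I_i\times J_i)$. By smoothness, the universal points lift to $b_i\in G(A_0[[v_i]])$ and $g_i\in G^{\rm ad}(A_0[[v_i]])$. We arrange that constant jets lift to constants, by replacing a lifting $g\mapsto s(g)$ with $g\mapsto s(g)s(g_0)^{-1}g_0$, where $g_0=g|_{v_i=0}$. Define a normalized module over $A_0$ by
$$C_i=b_i\cdot g_i^{-1}v_i^{\mu_i}g_i.$$

Let $\mathcal Z\subset\operatorname{Spec}A_0[1/p]$ be the reduced locus where $g_i\eta_i\bmod v_i^{q_i}$ lies in $J_i'$ for all $i$. By (B1), its points satisfy (5). It contains the identity section, where $C$ and $\eta$ are $T$-valued. As a set, it is locally cut out by $\sum_i\operatorname{codim}J_i'$ equations. Hence
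$$\dim\mathcal Z\ge\dim\textstyle\prod_i(I_i\times J_i')_{\mathbf F}.$$

Let $A$ be the image of $A_0$ in $\mathcal O(\mathcal Z)$. By Proposition 3.1, $\eta_i$ defines a point of $J_i(A)$ that is trivial modulo $\varpi$. So $\operatorname{Spec}A/\varpi$ is a closed subscheme of the irreducible variety $\prod_i(I_i\times J_i')_{\mathbf F}$. Since $\dim A/\varpi=\dim\mathcal Z$, it is the whole variety.

Write $\bar C_i=\bar b_i\bar g_i^{-1}u^{\mu_i}\bar g_i$ with $\bar g_i$ constant. By flatness, the point of $\operatorname{Spec}A/\varpi$ defined by $(\bar b_i,\bar g_i)_i$ lifts to a map $A\to\mathcal O'$. The resulting module reduces to $(n_i\bar C_i)_i$, with $n_i\equiv1\bmod u^2$.

Form $F$ using $\bar C$. The product $D=nF(n)F^2(n)\cdots$ converges, because $q_im-q_i>m$ for $m\ge2$. It satisfies $D_i^{-1}n_i\bar C_i\varphi_i(D_{i-1})=\bar C_i$. So $\bar C$ has a lift satisfying (5). Now apply (F2) and Lemma 4.2, and conjugate by an element of $G(\mathcal O')$ to match $\bar\Omega$. ∎

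Let $Y_0$ be the fibre of $Y$ over the closed point of $\operatorname{Spec}R^\mu_{\bar\rho}$.

**Proposition 5.2.** The completed local rings of $Y$ at closed points are formally smooth over $\mathcal O$. For $A=\mathbf F'$ or $\mathbf F'[\epsilon]$, the set $Y_0(A)$ is the set of $\mu$-lattices of $\bar\rho\otimes A$.

*Proof.* The statement for $A=\mathbf F'$ follows from Corollary 3.2, Proposition 5.1 and Lemma 4.1(1).

Let $y$ be a closed point, which we may assume is $\mathbf F$-rational. Choose a normalized frame $\bar\Omega$ for it, with Frobenius $\bar C$, and put $\mathfrak g=\operatorname{Lie}G_{\mathbf F}$. The normalized lifts of $\bar C$ to $\mathbf F[\epsilon]$ that satisfy (4) are the tuples $(1+\epsilon Z_i)\bar C_i$ with
$$Z_i\in\Lambda_i:=\mathfrak g[[u]]+\operatorname{Ad}(\bar C_i)\mathfrak g.$$
Here $\dim\Lambda_i/\mathfrak g[[u]]=\dim G/P_{\mu_i}$. Changes of basis act through
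$$\partial:\bigoplus_i\mathfrak g[[u]]\to\bigoplus_i\Lambda_i,\qquad \partial(X)_i=X_i-\operatorname{Ad}(\bar C_i)\varphi_i(X_{i-1}).$$
By a geometric series, $\partial$ restricts to an automorphism of $\bigoplus_i u^2\mathfrak g[[u]]$. Hence $\dim\operatorname{coker}\partial-\dim\ker\partial=\delta-\dim G$.

The lifts $\Omega$ of $\bar\Omega$ with such a Frobenius form a $\mathfrak g$-torsor over $\bigoplus\Lambda_i$. The group $\bigoplus\mathfrak g[[u]]$ acts freely on them. The set $\mathcal T$ of orbits therefore has cardinality
$$\#\mathfrak g\cdot\#\operatorname{coker}\partial\,/\,\#\ker\partial=(\#\mathbf F)^\delta.$$

By Corollary 3.2 and Lemma 4.1(1), the tangent space of $Y_{\mathbf F}$ at $y$ injects into $\mathcal T$. By (F1) and flatness, $\dim\mathcal O_{Y_{\mathbf F},y}\ge\delta$. So this local ring is regular and the injection is bijective. Flatness now gives formal smoothness.

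Finally, a $\mu$-lattice of $\bar\rho\otimes\mathbf F[\epsilon]$ lifting $y$ is an element of $\mathcal T$, hence a tangent vector to $Y_{\mathbf F}$. By Lemma 4.1(1), the Galois representation of this vector is $\bar\rho\otimes\mathbf F[\epsilon]$. So it lies in $Y_0$. ∎

**Proof of Theorem A(1) and A(2).** Put $R=R^\mu_{\bar\rho}$. Part 1 follows from Proposition 5.2, since $R\ne0$ exactly when $Y_0\ne\emptyset$.

The condition in part 2 says that $Y_0=\operatorname{Spec}\mathbf F$. If it holds, then $Y\to\operatorname{Spec}R$ is finite, and is a closed immersion by Nakayama's lemma. It is an isomorphism because $R$ is flat and the generic fibres agree. So $R$ is formally smooth.

Conversely, let $R$ be a power series ring. Then $Y$ is regular and birational to $\operatorname{Spec}R$. By Zariski's connectedness theorem $Y_0$ is connected, and hence so is $Y_{\mathbf F}$. Being regular, $Y_{\mathbf F}$ is a prime divisor, and it is principal. Since $\operatorname{Pic}R[1/p]=0$, it follows that $\operatorname{Pic}Y=0$. So $\mathcal O_Y$ is relatively ample, and $Y$ is finite over $R$. As $R$ is normal, $Y=\operatorname{Spec}R$. ∎

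## 6. Resonance

**Lemma 6.1.** Some $\bar\rho$ has two distinct $\mu$-lattices over a finite field if and only if $\mu$ is resonant.

*Proof.* Let $\Omega$ and $\Omega D$ be normalized frames of two $\mu$-lattices. Write their Frobenius elements as $C_i=b_iu^{\mu_i}g_i$ and $C_i'=b_i'u^{\mu_i}g_i'$, following (4). Then $D_i=C_i\varphi_i(D_{i-1})C_i'^{-1}$. Put $\mathcal K=G(\mathbf F[[u]])$, and choose $\lambda_i$ with $D_i\in\mathcal Ku^{\lambda_i}\mathcal K$.

Let $\mathcal I\subset\mathcal K$ be the Iwahori subgroup attached to the positive roots. Since $0\le\langle\mu_i,\alpha\rangle\le q_i$ for positive $\alpha$, we have $u^{\mu_i}\varphi_i(\mathcal I)u^{-\mu_i}\subset\mathcal K$. By the Iwahori–Bruhat decomposition,
$$g_iD_{i-1}g_i'^{-1}\in\mathcal Iu^\nu\dot w\,\mathcal I$$
for some $\nu\in W\lambda_{i-1}$ and $w\in W$. Hence $D_i\in\mathcal Ku^{\mu_i+q_i\nu-w\mu_i}\mathcal K$, which gives (1). If the lattices are distinct, some $\lambda_i\ne0$.

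Conversely, let $\mu$ be resonant. Write $q_i\lambda_{i-1}-w_i\lambda_i=\nu_i'-\nu_i$ with $w_i\in W$ and $\nu_i,\nu_i'\in W\mu_i$. By Proposition 5.1 and Corollary 3.2, the tuple $C_i=\dot w_i^{-1}u^{\nu_i}$ is the Frobenius of a frame $\Omega$ of a $\mu$-lattice of some $\bar\rho$. The map $F_\gamma$ preserves $T$, so $B_\gamma\in T$ by Lemma 4.1.

The normalized frame $(\Omega_iu^{\lambda_i})_i$ has Frobenius $\dot w_i^{-1}u^{\nu_i'}$. Its Galois elements are $B_{\gamma,i}\,(\gamma(u)/u)^{\lambda_i}$, which have level at least $c$. So it defines a second $\mu$-lattice. ∎

**Lemma 6.2.** If (I) or (II) holds for some orbit $\Psi$, then $\mu$ is resonant.

*Proof.* Fix $\alpha\in\Psi$. We use the identity $\mu_i-s_\beta\mu_i=\langle\mu_i,\beta\rangle\beta^\vee$ for $\beta\in\Psi$. In case (I), take all $\lambda_j=\alpha^\vee$. In case (II), take $\lambda_j=\alpha^\vee$ for $a\le j<b$, and $\lambda_j=0$ at the other residues modulo $d$.

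The identity gives (1) directly, except at $i=a$ when $b=a+d$. There, choose $\beta,\beta'\in\Psi$ pairing with $\mu_a$ to $1$ and $q_a$ respectively. Then $s_\beta\mu_a-s_{\beta'}\mu_a=q_a\beta'^\vee-\beta^\vee$. ∎

**Lemma 6.3.** If $Y_0$ has a nonzero tangent vector, then (I) or (II) holds for some orbit $\Psi$.

*Proof.* Write the Frobenius at the point as $C_i=b_iu^{\mu_i}g_i$. The tangent vector has a frame $\Omega(1+\epsilon X)$, where the $X_i\in\mathfrak g((u))$ are not all integral and $\partial(X)_i\in\Lambda_i$. That is,
$$\operatorname{Ad}(b_i^{-1})X_i\in\operatorname{Ad}(u^{\mu_i})\big(\operatorname{Ad}(g_i)\varphi_i(X_{i-1})+\mathfrak g\big)+\mathfrak g[[u]].\tag{10}$$
A pole of order $m\ge2$ in $X_{i-1}$ would force a pole of order at least $q_i(m-1)>m$ in $X_i$. This is impossible around a cycle, so all poles are simple.

Let $x_i$ be the residue of $X_i$, and put $y_i=\operatorname{Ad}(g_i)x_{i-1}$. At index $i$, grade the Lie algebra by $\mu_i$, and write $y[n]$ for the component of degree $n$. Comparing polar parts in (10) gives:

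> $y_i$ has components only in degrees $\ge q_i-1$, and $x_i$ is conjugate to $y_i[q_i-1]+z_i$ for some $z_i$ of degree $-1$.

Some $y_i$ is a nonzero sum of root vectors. So we may project to a simple factor $H$, with Lie algebra $\mathfrak h$ over $\bar{\mathbf F}$, in which the $x_i$ are not all zero.

Call a closed subset of $\mathfrak h$ a *cone* if it is stable under $H$ and scalars. Taking limits under $\mu_i$ shows that a cone containing $x_i$ contains both $y_i[q_i-1]$ and $z_i$. By Borel's fixed point theorem for $T$, a cone containing a nonzero vector of degree $n\ne0$ contains a root space of degree $n$.

Fix $a$. Put $V_{a+d}=\mathfrak h$, and for $j=a+d,\dots,a+1$ put
$$S_j=\{y\in\mathfrak h_{\ge q_j-1}: y[q_j-1]\in V_j\},\qquad V_{j-1}=H\cdot S_j.$$
The set $S_j$ is closed and stable under the parabolic $P_j$ with Lie algebra $\mathfrak h_{\ge0}$. So $V_{j-1}$ is a cone. By descending induction, $x_j\in V_j$.

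Suppose a root space $\mathfrak h_\alpha$ lies in $V_{j-1}$. Then $\{gP_j:\operatorname{Ad}(g^{-1})\mathfrak h_\alpha\subset S_j\}$ is a nonempty projective $T$-stable variety, so it has a $T$-fixed point. Thus some root in $W\alpha$ has its root space in $S_j$. Either that root has degree $q_j$, or it has degree $q_j-1$ and $\mathfrak h_\alpha\subset V_j$.

Say that an orbit *persists after $a$* if it satisfies (I), or satisfies the conditions of (II) for this $a$ apart from $1\in N_a$. We have shown that $W\alpha$ persists after $a$ whenever $\mathfrak h_\alpha\subset V_a$. It remains to find an $a$ and a root of $\mu_a$-degree $\pm1$ whose orbit persists after $a$.

If some $z_a\ne0$, then $V_a$ contains a root space of degree $-1$, and we are done.

Otherwise $x_{j-1}=0$ implies $x_j=0$, so all $x_j$ are nonzero. Then $h^H(\mu_j)\ge q_j-1$ for all $j$, so the long roots persist after every index. If equality holds for all $j$, we have (I). If not, choose $a$ with $h^H(\mu_a)=q_a$. The cone $V_a$ contains a root space $\mathfrak h_\alpha$ of degree $q_a-1$. There are two cases.

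- If $\alpha$ is short, both orbits persist after $a$. Pass from $\alpha$ to the highest root by adding simple roots. One of these has degree $1$.
- If $\alpha$ is long, move it to the highest root by simple reflections, each adding a positive multiple of a simple root. One step raises the degree by $1$, so it adds exactly one copy of a simple root $\beta$ of degree $1$. Then $\beta^\vee$ pairs to $-1$ with a long root, so $\beta$ is long. ∎

**Proof of Theorem A(3).** If $\mu$ is resonant, Lemma 6.1 and parts 1 and 2 give a nonzero ring that is not formally smooth. If $\mu$ is not resonant, the three lemmas show that $Y_0$ has at most one geometric point and no nonzero tangent vectors. So $Y_0$ is empty or equal to $\operatorname{Spec}\mathbf F$. ∎

**Proof of Corollary B.** Let $(\lambda_i)$ satisfy (1), put $m_i=h(\lambda_i)$, and let $Q^\vee$ be the coroot lattice. The function $h$ is a $W$-invariant seminorm, and $W$ acts trivially on $X_*(T)/Q^\vee$. Hence
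$$q_im_{i-1}\le m_i+2h(\mu_i),\qquad (p^f-1)\lambda_i\in Q^\vee.\tag{11}$$

*Part 1.* Neither pattern can hold, so $Y_0$ is finite étale by Lemma 6.3. Enlarge $L$ to split it. Then $Y$ is a disjoint union of formally smooth local schemes, each closed in $\operatorname{Spec}R^\mu_{\bar\rho}$. These are the irreducible components.

Next, (11) gives $q_i(m_{i-1}-2)\le m_i-2$, strictly for some $i$. Going around the cycle shows that all $m_i<2$. The torsion subgroup of $X_*(T)/Q^\vee$ is $\pi_1(G^{\rm der})$, so the coprimality hypothesis gives $\lambda_i\in Q^\vee$. A nonzero element of $Q^\vee$ is not minuscule. Hence all $\lambda_i=0$.

*Part 2.* In the same way all $m_i<1$. So each $\lambda_i$ is central, and it vanishes by (11).

*Part 3.* By Lemma 6.2, it suffices to show that resonance implies (I) or (II). By (11), all $m_i\le3$ and each $\lambda_i\in\mathbf Z^n$ has sum zero. So a nonzero $\lambda_i$ has $m_i\ge2$ and has an entry $\pm1$. This has two consequences.

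- If $\lambda_{i-1}\ne0$, then (11) gives $h(\mu_i)\ge q_i-1$. If also $\lambda_i=0$, it gives $h(\mu_i)=q_i$.
- If $\lambda_i\ne0$, then (1) modulo $q_i$ shows that $N_i$ contains $1$ or $q_i-1$. If also $\lambda_{i-1}=0$, then $1\in N_i$.

Suppose (I) fails. By the second point, there is $a$ with $\lambda_a\ne0$ and $1\in N_a$. Applying the first point at $a+1,a+2,\dots$ gives (II). ∎

## 7. Necessity of the bound

In this section $\mu$ is arbitrary.

**Lemma 7.1.** Let $M\supset T$ be a Levi subgroup. Suppose $\bar\rho$ is $M$-valued and $R^\mu_{\bar\rho}$ is nonzero and formally smooth. Then exactly one Hodge type for $M$ inducing $\mu$ has a nonzero $M$-valued deformation ring at $\bar\rho$, and that ring is formally smooth.

*Proof.* Enlarging $L$, choose $s\in Z(M)(\mathcal O)$ of finite order prime to $p$, with $\alpha(s)\ne1$ for all roots $\alpha$ outside $M$. Conjugation by $s$ acts on $R^\mu_{\bar\rho}=\mathcal O[[x_1,\dots,x_\delta]]$, and we may take the $x_j$ to be eigenvectors. So the fixed locus is the spectrum of a power series ring.

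A lift of $\bar\rho$ commutes with $s$ exactly when it is $M$-valued. The fixed locus is flat and reduced, so it is the union of the $M$-valued crystalline deformation spaces of the types inducing $\mu$. Their generic fibres are disjoint, and the fixed locus is irreducible. The lemma follows. ∎

Now let $G=\mathrm{GL}_2$ and $\mu_\kappa=(a_\kappa,b_\kappa)$, with $h_\kappa=a_\kappa-b_\kappa\ge1$. Define a representation of $\mathrm{GL}_2(k)$ by
$$\sigma(\mu)=\bigotimes_\kappa\big(\operatorname{Sym}^{h_\kappa-1}k^2\otimes{\det}^{b_\kappa}\big)\otimes_{k,\bar\kappa}\mathbf F.$$
Every irreducible representation is $\sigma(\mu')$ for a *standard* type $\mu'$. This means that above each residual embedding, one $\kappa$ has gap at most $p$ and the others have weights $(1,0)$. We use the following consequence of the weight part of Serre's conjecture.

**(F5)** [GK, GLS2] Let $\mu'$ be standard, and let $\sigma(\mu')$ be a Jordan–Hölder factor of $\sigma(\mu)$. If $\bar r:\Gamma\to\mathrm{GL}_2(\mathbf F)$ has a crystalline lift of type $\mu'$, then it has one of type $\mu$.

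Indeed, [GK, §4 and Appendix A] realizes $\bar r$ at the places above $p$ of a suitable automorphic mod $p$ representation for a definite unitary group. By [GLS2], that representation has Serre weight $\sigma(\mu')$ at each of these places. It therefore comes from a form of level prime to $p$ with Hodge type $\mu$.

**Proposition 7.2.** If a regular type $\mu$ for $\mathrm{GL}_2$ is smooth, then $\sigma(\mu)$ is irreducible and is not a twist of the Steinberg representation.

*Proof.* For a set $J$ of embeddings, let $\mu_J$ be the type for $T$ equal to $(a_\kappa,b_\kappa)$ on $J$ and $(b_\kappa,a_\kappa)$ off $J$. It defines a character $\tau_J$ of $T(k)$, by raising $\bar\kappa$ of the diagonal entries to these powers and multiplying over $\kappa$.

By class field theory, a split $\bar r=\chi_1\oplus\chi_2$ has an inertial type, which is a character of $T(k)$. We normalize this so that $\bar r$ has a diagonal crystalline lift of type $\mu_J$ exactly when its inertial type is $\tau_J$. By Lemma 7.1, the $\tau_J$ are pairwise distinct.

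Let $\sigma(\mu')$ be a Jordan–Hölder factor of $\sigma(\mu)$, with $\mu'$ standard, and define $\tau'_\emptyset$ from $\mu'$. Choose $\bar r=\chi_1\oplus\chi_2$ of inertial type $\tau'_\emptyset$, and put $\chi=\chi_1/\chi_2$. Choose the unramified parts so that $\chi$ is cyclotomic if and only if $\sigma(\mu')$ is a twist of Steinberg.

*Step 1: the cocycles whose extensions have a crystalline lift of type $\mu'$ span $Z^1(\Gamma,\chi)$.* Let $\psi$ be a crystalline lift of $\chi$ with weights $-h'_\kappa$. It is not the cyclotomic character $\chi_{\rm cyc}$, so $H^1_f(\psi)=H^1(\psi)$ by a dimension count. If $\chi$ is not cyclotomic, then $H^2(\chi)=0$ and every cocycle lifts.

Otherwise write $\psi\chi_{\rm cyc}^{-1}\equiv1+\varpi^m\beta\bmod\varpi^{m+1}$, with $0\ne\beta\in H^1(\Gamma,\mathbf F)$. By Tate duality, the image of $H^1(\psi)$ in $H^1(\chi)$ is the hyperplane $\beta^\perp$. For $L$ large, we can make $\beta$ either ramified or unramified by an unramified twist of $\psi$. The two resulting hyperplanes span.

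*Step 2: these cocycles are tangent to $R^\mu_{\bar r}/\varpi$.* By (F5), each such extension has a crystalline lift $\left(\begin{smallmatrix}r_{11}&r_{12}\\ \varpi'r_{21}&r_{22}\end{smallmatrix}\right)$ of type $\mu$ over some $\mathcal O'$. Then
$$\begin{pmatrix}r_{11}&x\,r_{12}\\ y\,r_{21}&r_{22}\end{pmatrix}$$
is a lift of $\bar r$ to the flat reduced ring $\mathcal O'[[x,y]]/(xy-\varpi')$. All its characteristic zero specializations are crystalline of type $\mu$, so it is a point of $R^\mu_{\bar r}$. Reducing modulo $(x^2,y)$ gives the required tangent vector. In particular $R^\mu_{\bar r}\neq0$, so it is formally smooth.

*Step 3: comparing tangent spaces.* Choose eigencoordinates on $R^\mu_{\bar r}$ as in Lemma 7.1, for $s=\operatorname{diag}(\zeta,1)$ with $\zeta^2\ne1$. The origin is a diagonal lift $\psi_1\oplus\psi_2$ of some type $\mu_J$.

By Steps 1 and 2, the $\zeta$-eigenspace of the tangent space modulo $\varpi$ is all of $Z^1(\chi)$. Its dimension is $1+ef+\dim H^2(\chi)$. By (F1), the $\zeta$-eigenspace at the origin in characteristic zero is $Z^1_f(\psi_1/\psi_2)$. Its dimension is $1+ef-\#J$. Smoothness makes these dimensions equal. So $H^2(\chi)=0$ and $J=\emptyset$.

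Thus no factor $\sigma(\mu')$ is a twist of Steinberg, and every factor has $\tau'_\emptyset=\tau_\emptyset$. A non-Steinberg irreducible representation is determined by $\tau'_\emptyset$. So $\sigma(\mu)$ has a single Jordan–Hölder factor, with some multiplicity $m$.

In the integral group ring of the characters of $T(k)$, Weyl's formula gives
$$[\sigma(\mu)|_{T(k)}]\cdot\prod_\kappa\big([\bar\kappa(t_2)]-[\bar\kappa(t_1)]\big)=\sum_J(-1)^{\#J}[\tau_J].$$
The left side is divisible by $m$, and the $\tau_J$ are distinct. Hence $m=1$. ∎

**Proof of Theorem C.** Let $M$ be the Levi subgroup whose roots are the highest root of $H$ and its negative. By Lemma 7.1, $\mu$ is smooth as a type for $M$. Its gaps are $h_\kappa=h^H(\mu_\kappa)$. The group $M$ is the product of a torus and a group $M_0\in\{\mathrm{GL}_2,\mathrm{SL}_2,\mathrm{PGL}_2\}$, and the induced type for $M_0$ is smooth.

We claim that the corresponding type for $\mathrm{GL}_2$, which has the same gaps, is smooth. As $p$ is odd, a nonzero deformation ring for $\mathrm{GL}_2$ is a power series ring over its fixed-determinant quotient $R'$.

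- If $M_0=\mathrm{SL}_2$, an unramified twist identifies $R'$ with a ring for $\mathrm{SL}_2$.
- If $M_0=\mathrm{PGL}_2$, lifts with fixed determinant are the same as projective lifts. So $R'$ is a quotient of a formally smooth ring for $\mathrm{PGL}_2$ of the same dimension, and is equal to it.

This proves the claim. By Proposition 7.2, $\sigma(\mu)$ is irreducible and not a twist of Steinberg.

Each $\operatorname{Sym}^{h_\kappa-1}$ is then an irreducible algebraic representation. By Steinberg's tensor product theorem, it is a product of Frobenius twists of representations $\operatorname{Sym}^n$ with $1\le n\le p-1$. There is at least one factor because $h_\kappa\ge2$, and there are at least two if $h_\kappa>p$.

No two of all these factors can belong to the same embedding of $k$, because $\operatorname{Sym}^n\otimes\operatorname{Sym}^{n'}\to\operatorname{Sym}^{n+n'}$ has a nonzero kernel. So there are at most $f$ factors in total. Hence $e=1$ and all $h_\kappa\le p$. Not all $h_\kappa$ equal $p$, since $\sigma(\mu)$ is not a twist of Steinberg. ∎
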